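# A direct proof of the Baladi–Keller–Ruelle theorem on zeta functions of interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Keller related the weighted zeta function of a piecewise monotone interval map to the spectrum of its transfer operator, assuming a generating partition. Ruelle removed this assumption. We give a short proof of Ruelle's theorem that changes neither the interval nor the operator. We extend the inverse branches by constants and compute the trace of one explicit sequence of finite-rank operators. The only non-elementary input is the standard bound on the essential spectral radius by finite-rank approximation.

## 1. Introduction

### The theorem

Let $X=[0,1]$ be the disjoint union of nonempty intervals $A_1,\dots,A_N$. Let $f:X\to X$ be continuous and strictly monotone on each $A_i$.

This includes *Ruelle's setting* [8], in which $0=a_0<\dots<a_N=1$ and $f$ is continuous on $X$ and strictly monotone on each $J_i=[a_{i-1},a_i]$. There we take $A_i=[a_{i-1},a_i)$ for $i<N$, and $A_N=J_N$.

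Let $BV$ be the Banach algebra of everywhere defined functions $X\to\mathbb C$ of bounded variation, with norm $\|\Phi\|=\sup|\Phi|+\operatorname{var}\Phi$. Fix $g\in BV$ and put

$$
L\Phi(x)=\sum_{fy=x}g(y)\Phi(y),\qquad g^{(n)}=\prod_{k=0}^{n-1}g\circ f^k,
$$

$$
M_n=\sup|g^{(n)}|,\qquad \theta=\lim_{n\to\infty}M_n^{1/n}.
$$

Here $M_0=1$, and the limit exists by submultiplicativity.

The *itinerary* $\alpha(x)=(\xi_k)_{k\ge0}$ of $x$ is defined by $f^kx\in A_{\xi_k}$. An invariant set $S\subset\operatorname{Per}f$ is *representative* if $\alpha$ maps some cofinite subset $S'\subset S$ bijectively onto a cofinite subset of $\alpha(\operatorname{Per}f)$, preserving least periods. In Ruelle's setting this is his definition, since only finitely many periodic orbits meet the points $a_i$.

For representative $S$, the sets $S\cap\operatorname{Fix}f^n$ are finite, and we put

$$
Z_n=\sum_{x\in S\cap\operatorname{Fix}f^n}g^{(n)}(x),\qquad
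d_S(z)=\frac1{\zeta_S(z)}=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}Z_n\Big).
$$

**Theorem** (Baladi–Keller [2], Ruelle [8, 9]).

**(a)** *The operator $L$ is bounded on $BV$ and has essential spectral radius at most $\theta$.*

**(b)** *For every representative set $S$, the function $d_S$ extends holomorphically to $\{|z|\theta<1\}$. Its zeros there are exactly the inverses of the eigenvalues $\lambda$ of $L$ with $|\lambda|>\theta$. The order of the zero $1/\lambda$ is the algebraic multiplicity of $\lambda$.*

**(c)** *A representative set always exists.*

**(d)** *In Ruelle's setting, $\operatorname{Per}f$ itself is representative in each of these cases:*

1. *$(J_1,\dots,J_N)$ is generating;*
2. *$f$ is affine on each $J_i$, with slopes $\sigma_i$ such that $\prod\sigma_i^{m_i}\ne1$ for all integers $m_i\ge0$ with $\sum m_i>0$;*
3. *$f$ has negative Schwarzian derivative.*

The last condition means that, outside a finite set, $f$ is $C^3$, $f'\neq0$, and $\operatorname{Sch}f:=f'''/f'-\frac32(f''/f')^2<0$.

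This is the main result of [8]. The separate remarks there on analytic completion and pressure are not treated here.

### Earlier proofs

Hofbauer and Keller [6] treated piecewise linear maps. Baladi and Keller [2] proved the theorem for generating partitions. They used Hofbauer's countable Markov extension [5] and a telescoping argument of Haydn [4].

Ruelle's proof of the general case, outlined in [8] and given in the monograph [9], avoids the Markov extension. It doubles the division points, collapses certain intervals, embeds the system in a full shift, and then applies Haydn's argument. The number $\theta$, the zeta function and the spectrum must be followed through each change. As Ruelle notes, the spectrum takes the most effort. His is the simplest earlier proof of the full statement that I know.

A different route is the theory of sharp determinants of Baladi and Ruelle [3]; see also the course [1]. It relates the spectrum to an auxiliary determinant by means of kneading operators. That determinant must then be related to periodic orbits.

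### What is new

The contribution is the proof, which rests on three observations.

* Once the inverse branches are extended by constants, every composition of them is defined on all of $X$, and the variation inequality (2) below still holds. This gives the benefit of a full shift with no change of space or operator, so there are no spectra to compare.
* One estimate, (6), does two jobs. Applied to arbitrary functions, it bounds the essential spectral radius. Applied to the weights, it bounds the error in the trace formula.
* Each word contributes to the trace through a value at one point. By (5), the choice of these points is immaterial. This replaces both the generating hypothesis and the collapsing of intervals.

Sections 2–4 prove (a) and (b) completely. They use no Markov extension, modification of the interval or kneading operator, and no result from the papers above. Section 5 proves (c) and (d).

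Several ideas are borrowed. Writing $L$ as a sum of weighted composition operators is standard (see [3]), as is approximating $L^n$ by freezing a function on each cylinder (see [2]). The telescoping in Section 3 is an operator form of Haydn's idea; see [11] for an account in the Markov case. The Schwarzian argument in Section 5 is Singer's [10].

### Two facts from operator theory

A finite-rank operator $\Phi\mapsto\sum_j\ell_j(\Phi)e_j$ has trace $\sum_j\ell_j(e_j)$. This number does not depend on the representation and is linear in the operator.

We also use the following standard consequence of Nussbaum's formula [7].

**Spectral fact.** *Let $L$ be a bounded operator on a complex Banach space. Suppose there are bounded finite-rank operators $K_n$ with $\limsup\|L^n-K_n\|^{1/n}\le\theta$. Then $L$ has essential spectral radius at most $\theta$. Thus, for each $\Theta>\theta$, the spectrum in $\{|\lambda|\ge\Theta\}$ consists of finitely many isolated eigenvalues, their total Riesz projection $P$ has finite rank, and $\|L^n(1-P)\|=O(\Theta^n)$.*

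## 2. Extending the inverse branches

The inverse of $f|_{A_i}$ is continuous and monotone on the interval $f(A_i)$. Extend it by continuity to the closure of this interval, and then by a constant on each side. This gives a continuous monotone map $\psi_i:X\to\overline{A_i}$. Put

$$
g_i=\mathbf 1_{f(A_i)}\cdot(g\circ\psi_i)\in BV,\qquad V=\sum_i\operatorname{var}g_i .
$$

Then $L\Phi=\sum_i g_i\cdot(\Phi\circ\psi_i)$ at every point of $X$. In particular, $L$ is bounded on $BV$.

For any word $w=w_1\dots w_n$ in the letters $1,\dots,N$, write $|w|=n$ and set

$$
\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n},\qquad
g_w=\prod_{k=1}^n g_{w_k}\circ\psi_{w_{k+1}\dots w_n}.
$$

For the empty word, $\psi_\emptyset=\mathrm{id}$ and $g_\emptyset=1$. Since $g_{iv}=g_v\cdot(g_i\circ\psi_v)$, induction gives

$$
L^n\Phi=\sum_{|w|=n}g_w\cdot(\Phi\circ\psi_w).\tag{1}
$$

The maps $\psi_i$ are monotone, and the intervals $\overline{A_i}$ have disjoint interiors. Hence $\sum_i\operatorname{var}(\Phi\circ\psi_i)\le\operatorname{var}\Phi$. Iterating,

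$$
\sum_{|w|=n}\operatorname{var}(\Phi\circ\psi_w)\le\operatorname{var}\Phi.\tag{2}
$$

The added parts of the branches carry no weight. Indeed, if $g_i(x)\ne0$, then $y=\psi_i(x)$ lies in $A_i$, with $fy=x$ and $g_i(x)=g(y)$. Apply this to each factor of $g_w$. If $g_w(x)\neq0$, then $y=\psi_w(x)$ satisfies

$$
f^ny=x,\qquad \alpha(y)\text{ begins with }w,\qquad g_w(x)=g^{(n)}(y).\tag{3}
$$

In particular, $\sup|g_w|\le M_n$.

All errors will be measured by the sequence

$$
b_n=M_n+V\sum_{k=1}^nM_{k-1}M_{n-k}.
$$

By the definition of $\theta$, we have $\sum_n b_n\Theta^{-n}<\infty$ for every $\Theta>\theta$.

**Lemma 1.** *For all $n\ge0$,*

$$
\max_{|w|=n}\|g_w\|\le b_n,\tag{4}
$$

$$
\sum_{|w|=n}\operatorname{var}(g_w\circ\psi_w)\le b_n.\tag{5}
$$

*Proof.* Changing one factor at a time gives the product rule

$$
\operatorname{var}(h_1\cdots h_n)\le\sum_{k=1}^n\sup|h_1\cdots h_{k-1}|\cdot\operatorname{var}h_k\cdot\sup|h_{k+1}\cdots h_n|.
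$$

Apply it to the $n$ factors of $g_w\circ\psi_u$, where $u$ is any word. The two partial products are $g_{w_1\dots w_{k-1}}\circ\psi_{w_k\dots w_nu}$ and $g_{w_{k+1}\dots w_n}\circ\psi_u$. Therefore

$$
\operatorname{var}(g_w\circ\psi_u)\le\sum_{k=1}^nM_{k-1}M_{n-k}\operatorname{var}\big(g_{w_k}\circ\psi_{w_{k+1}\dots w_nu}\big).
$$

Each variation on the right is at most $V$, so $u=\emptyset$ gives (4).

For (5), take $u=w$ and sum over $w$. For fixed $k$, the words $w_{k+1}\dots w_nw$ are distinct and have length $2n-k$. So (2) gives

$$
\sum_{|w|=n}\operatorname{var}\big(g_{w_k}\circ\psi_{w_{k+1}\dots w_nw}\big)
\le\sum_i\sum_{|v|=2n-k}\operatorname{var}(g_i\circ\psi_v)\le V.\qquad\blacksquare
$$

## 3. Traces and eigenvalues

Put $x_w=\psi_w(0)$ and define

$$
K_n\Phi=\sum_{|w|=n}\Phi(x_w)\,g_w,\qquad
R_w\Phi=g_w\cdot\big(\Phi\circ\psi_w-\Phi(x_w)\big).
$$

The function $\Phi\circ\psi_w-\Phi(x_w)$ vanishes at $0$, so its norm is at most $2\operatorname{var}(\Phi\circ\psi_w)$. By (2) and (4),

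$$
\sum_{|w|=n}\|R_w\Phi\|\le 2b_n\operatorname{var}\Phi.\tag{6}
$$

By (1), $L^n-K_n=\sum_{|w|=n}R_w$. Hence $\|L^n-K_n\|\le2b_n$. Since $K_n$ has finite rank, the spectral fact applies. This proves **(a)**.

**Lemma 2.** *For every $\Theta>\theta$,*

$$
\operatorname{tr}K_n=\sum_{|\lambda|\ge\Theta}\lambda^n+O(\Theta^n),
$$

*where $\lambda$ runs over the eigenvalues of $L$, with algebraic multiplicity.*

*Proof.* Let $P$ be the Riesz projection of these eigenvalues, and let $Q=1-P$. Since $P$ is a fixed operator of finite rank, $T\mapsto\operatorname{tr}(TP)$ is a bounded linear functional of $T$. Thus

$$
\operatorname{tr}(K_nP)=\operatorname{tr}(L^nP)+O(b_n)=\sum_{|\lambda|\ge\Theta}\lambda^n+O(\Theta^n).
$$

It remains to bound $\operatorname{tr}(K_nQ)$. For $k\ge1$, put $D_k=K_k-K_{k-1}L$. We have

$$
L\Phi(x_v)=\sum_ig_i(x_v)\Phi(x_{iv}),\qquad g_{iv}-g_i(x_v)g_v=R_vg_i,
$$

and therefore

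$$
D_k\Phi=\sum_i\sum_{|v|=k-1}\Phi(x_{iv})\,R_vg_i .
$$

For any bounded operator $T$, estimate (6) applied to the functions $g_i$ now gives

$$
|\operatorname{tr}(D_kT)|=\Big|\sum_i\sum_{|v|=k-1}(TR_vg_i)(x_{iv})\Big|\le2Vb_{k-1}\|T\|.
$$

Also $|\operatorname{tr}(K_0T)|=|(T\mathbf 1)(0)|\le\|T\|$. Multiply the telescoping identity

$$
K_n=K_0L^n+\sum_{k=1}^nD_kL^{n-k}
$$

on the right by $Q$ and take traces. This gives

$$
|\operatorname{tr}(K_nQ)|\le\|L^nQ\|+2V\sum_{k=1}^nb_{k-1}\|L^{n-k}Q\|.
$$

The right side is $O(\Theta^n)$, because $\|L^mQ\|=O(\Theta^m)$ and $\sum_k b_k\Theta^{-k}<\infty$. $\blacksquare$

## 4. Traces and periodic points

Let $S$ be representative, with $S'$ as in the definition. Let $E$ be the finite set $\alpha(\operatorname{Per}f)\setminus\alpha(S')$.

**Lemma 3.** *For all $n\ge1$,*

$$
|Z_n-\operatorname{tr}K_n|\le b_n+\big(\#E+\#(S\setminus S')\big)M_n .
$$

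*Proof.* For each word $w$ of length $n$ we choose a fixed point $p_w$ of $\psi_w$. Write $w^\infty=www\cdots$.

*Case 1: $w^\infty\in\alpha(S')$.* Let $p_w$ be the unique point of $S'$ with this itinerary. Periods are preserved, so $f^np_w=p_w$. Following the orbit backwards gives $\psi_w(p_w)=p_w$ and $g_w(p_w)=g^{(n)}(p_w)$. Each point of $S'\cap\operatorname{Fix}f^n$ arises in this way from exactly one $w$.

*Case 2: $w^\infty\notin\alpha(S')$.* Let $p_w$ be any fixed point of the continuous map $\psi_w:X\to X$. If $g_w(p_w)\ne0$, then (3) shows that $p_w$ is periodic with itinerary $w^\infty$, so $w^\infty\in E$. This happens for at most $\#E$ words of length $n$.

Every term of the two sums below has modulus at most $M_n$, so

$$
\Big|Z_n-\sum_{|w|=n}g_w(p_w)\Big|\le\big(\#E+\#(S\setminus S')\big)M_n .
$$

On the other hand, $\operatorname{tr}K_n=\sum_{|w|=n}g_w(x_w)$. Since $p_w=\psi_w(p_w)$ and $x_w=\psi_w(0)$, estimate (5) gives

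$$
\sum_{|w|=n}|g_w(p_w)-g_w(x_w)|\le\sum_{|w|=n}\operatorname{var}(g_w\circ\psi_w)\le b_n.\qquad\blacksquare
$$

**Proof of (b).** Fix $\Theta>\theta$. By Lemmas 2 and 3,

$$
Z_n=\sum_{|\lambda|\ge\Theta}\lambda^n+r_n,\qquad r_n=O(\Theta^n).
$$

Hence, for small $z$,

$$
d_S(z)=\prod_{|\lambda|\ge\Theta}(1-\lambda z)\cdot\exp\Big(-\sum_{n\ge1}\frac{r_n}{n}z^n\Big).
$$

The product is finite. The exponential is holomorphic and has no zeros in $|z|<1/\Theta$. So $d_S$ extends to this disc, and its zeros there are the numbers $1/\lambda$ with $|\lambda|>\Theta$, with the stated multiplicities. Let $\Theta$ decrease to $\theta$. $\blacksquare$

## 5. Representative sets

This section does not involve $L$ or $g$. By induction on $n$, the points with a given first $n$ symbols form an interval on which $f^n$ is continuous and strictly monotone. So each fibre of $\alpha$ is an interval on which all iterates of $f$ are continuous and strictly monotone.

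**Proof of (c).** From each shift orbit in $\alpha(\operatorname{Per}f)$, pick one sequence $\xi=\alpha(y)$ with $y$ periodic. Let $p$ be the least period of $\xi$.

The finite set $\{f^{jp}y:j\ge0\}$ lies in the interval $\alpha^{-1}(\xi)$. Its least element $u$ and greatest element $v$ satisfy $f^pu\ge u$ and $f^pv\le v$. Hence $f^p$ has a fixed point $x\in[u,v]$. Since $\alpha(x)=\xi$, the least period of $x$ is $p$, and $\alpha$ maps the orbit of $x$ bijectively onto that of $\xi$. The union of the orbits so chosen is representative. $\blacksquare$

**Proof of (d).** Call a periodic point *shared* if another periodic point has the same itinerary. It suffices to show that only finitely many points are shared. Indeed, let $S'$ then be the set of unshared periodic points. The map $\alpha$ is injective on $S'$ and has cofinite image in $\alpha(\operatorname{Per}f)$. It preserves least periods: if $x\in S'$ and $\alpha(x)$ has period $p$, then $f^px$ has the same itinerary as $x$, so $f^px=x$.

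*1. Generating partition.* No point is shared, by definition.

*2. Affine branches.* Suppose $x<y$ have the same itinerary and a common period $n$. Then $f^n$ is affine on $[x,y]$ and fixes both endpoints. So its slope $\prod\sigma_i^{m_i}$ equals $1$, which is excluded. No point is shared.

*3. Negative Schwarzian derivative.* Let $C\supset\{a_0,\dots,a_N\}$ be a finite set outside which $f$ is $C^3$, $f'\ne0$ and $\operatorname{Sch}f<0$. Call a point $x$ of least period $p$ *bad* if its orbit meets $C$, or if its orbit avoids $C$ and $|(f^p)'(x)|\le1$.

*Step 1: there are finitely many bad points.* Only finitely many periodic orbits meet $C$. Let $x$ be a bad point whose orbit avoids $C$, and put $h=f^{2p}$, so that $0<h'(x)\le1$. Let $U$ be the component containing $x$ of the open set

$$
\{y: f^ky\notin C\text{ for }0\le k<2p\}.
$$

On $U$ we have $h'>0$. We also have $\operatorname{Sch}h<0$ there, by the chain rule

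$$
\operatorname{Sch}(\phi\circ\chi)=\big((\operatorname{Sch}\phi)\circ\chi\big)(\chi')^2+\operatorname{Sch}\chi .
$$

So $h'$ has no local minimum in $U$: at such a point $h''=0$ and $h'''\ge0$, which would give $\operatorname{Sch}h\ge0$. In particular, there are no points $u<x<v$ in $U$ with $h'(u)\ge1$ and $h'(v)\ge1$.

Thus $0<h'<1$ on one component $W$ of $U\setminus\{x\}$, and every point of $W$ converges to $x$ under iteration of $h$. The other endpoint $e$ of $W$ satisfies $f^ke\in C$ for some $k<2p$. So $f^kW$ is a one-sided neighbourhood of a point of $C$, and it is attracted to the orbit of $x$. A given side of a point can be attracted to only one periodic orbit. Hence at most $2\,\#C$ bad orbits avoid $C$.

*Step 2: if $x<y$ are periodic with the same itinerary, then $[x,y]$ contains a bad point.* Let $n$ be a common period. The map $h=f^n$ is monotone on $[x,y]$ and fixes both endpoints, so it is increasing. If $[x,y]$ had no bad point, then $h'>1$ at every fixed point of $h$ in $[x,y]$. Then $h(t)>t$ just to the right of $x$. At the first fixed point $q\in(x,y]$ we would get $h'(q)\le1$, a contradiction.

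By Step 2, the itinerary of a shared point is the itinerary of a bad point. By Step 1, there are finitely many such itineraries. Moreover, $2m$ periodic points with the same itinerary bound $m$ disjoint closed intervals, each containing a bad point. So each itinerary belongs to only finitely many periodic points. Hence only finitely many points are shared. $\blacksquare$
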